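\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sw}{\overline{\mathfrak{sw}}_0}
\newcommand{\Pam}{\mathrm{Path}^{\uparrow}}
\newcommand{\MAX}{\mathrm{MAX}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Fil}{\mathrm{Fil}}

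\title{On the maximal geometric genus of twisted splices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{normal surface singularity, integral homology sphere, geometric genus, Casson invariant, Seiberg--Witten invariant, splice diagram, Wronskian}
\subjclass[2020]{Primary 32S25, 32S05, 32S50; Secondary 14B05, 14H55}

\begin{document}

\begin{abstract}
N\'emethi and Nicolaescu conjectured that the normalized Seiberg--Witten invariant of the link bounds the geometric genus of a normal surface singularity from above. This fails for some rational homology spheres. We prove it for every analytic structure on the integral homology spheres obtained by splicing arbitrary algebraic graph knots with sufficiently many twists. If such a link satisfies the semigroup condition, then its Casson invariant gives the exact maximum of the geometric genus, even when the path bound is not attained.
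\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $M$ be the link of a complex normal surface singularity, and assume that it is a rational homology sphere. Let $\MAX(M)$ be the largest geometric genus $p_g$ of a singularity with link $M$. The computation of this number from the resolution graph is the problem posed in \cite{NO17}. There are two natural candidates.

The first is the path bound $\Pam$ of \cite{N08}, which always satisfies $\MAX\le\Pam$. It is attained by superisolated and by Newton nondegenerate hypersurfaces \cite{NS16}. It is not attained on a certain graph with two nodes \cite{N08,NO17}.

The second is the normalized Seiberg--Witten invariant $\sw(M)$. The first part of the Main Conjecture of \cite{NN02} asserts that every analytic structure satisfies
\begin{equation}\label{eq:NN}
p_g\le \sw(M).
\end{equation}
This holds for almost rational graphs \cite{N05}. For elliptic graphs, Nagy and N\'emethi \cite{NN19} showed that $\MAX$ and $\sw$ both equal the length of the elliptic sequence. On the other hand, \eqref{eq:NN} fails for some superisolated singularities \cite{LMN05}, whose links have nontrivial first homology.

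We know of no counterexample with integral homology sphere link. In that case
\[
\sw(M)=-\lambda(M)-(Z_K^2+|\cV|)/8,
\]
where $\lambda$ is the Casson invariant, and equality in \eqref{eq:NN} for complete intersections is the Casson Invariant Conjecture of \cite{NW90}. Singularities of splice type satisfy the equality \cite{NW05,NO09}. Those proofs use the equations, so they do not say whether another analytic structure on the same link can have larger genus.

\subsection{}\label{ss:main} A \emph{rooted graph} $T$ is a negative definite tree of rational curves with a marked vertex $w$. Put $\alpha=-(E_w^*)^2$. If $T$ is unimodular, then $w$ determines a knot in an integral homology sphere. Let $T[m]$ be obtained by attaching to $w$ a chain of $m$ vertices with Euler numbers
\[
-\alpha-1,\ -2,\ \dots,\ -2.
\]
It is rooted at the last vertex, and $T[0]=T$. Its knot is the core of the $(-1/m)$--surgery on the original knot.

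Given unimodular rooted graphs $T_1,\dots,T_k$ and integers $m_c\ge1$, join the roots of all the $T_c[m_c]$ to a new vertex with Euler number $-k-1$. The resulting graph $\Gamma(m_1,\dots,m_k)$ is negative definite and unimodular. For $k=2$ its link is the splice of the two knot complements, after $m_1+1$ and $m_2+1$ twists along the respective longitudes. Cutting any integral homology sphere singularity link along an edge of its splice diagram produces such a pair $T_1,T_2$ \cite{EN85}.

\begin{theorem}\label{th:main}
Let $T_1,\dots,T_k$ be arbitrary unimodular rooted graphs. There is $m_0$ such that, if all $m_c\ge m_0$, then every normal surface singularity with graph $\Gamma(m_1,\dots,m_k)$ satisfies \eqref{eq:NN}.
\end{theorem}

There is no hypothesis on the analytic structure, nor on the number of nodes. For these links we obtain the following.

\vspace{1mm}

(1) If the semigroup condition holds, then $\MAX(M)=\sw(M)$. So the singularities of splice type have maximal geometric genus.

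\vspace{1mm}

(2) For splice diagrams with two nodes, fixed leaf weights and large edge weights, $\MAX(M)$ is given by a closed formula.

\vspace{1mm}

(3) The Milnor fibre $F$ of any smoothing of a Gorenstein structure satisfies $\sigma(F)\ge8\lambda(M)$. This is one of the two inequalities in the Casson Invariant Conjecture.

\vspace{1mm}

(4) There is an infinite family with $\MAX=\sw<\Pam$. On this family \eqref{eq:NN} is false in characteristic two, so it cannot be proved by computation sequences alone.

\vspace{1mm}

We do not prove \eqref{eq:NN} for all integral homology spheres. The number $m_0$ depends on the graphs $T_c$, and the long chains are used in an essential way.

\subsection{} Section \ref{s:prel} fixes the notation. Section \ref{s:wr} contains a degree bound for Wronskians. It is a version with a parameter of the Pl\"ucker formula for Weierstrass weights on singular curves, cf.\ \cite{GL93}. The polynomial that appears there is a $\tau$--function of a rational cuspidal curve, cf.\ \cite{Wi98}.

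In Section \ref{s:curve} we bound the Weierstrass weight along a transversal curve by a topological invariant, and show that equality forces the curve to be $\mathbb Q$--Cartier. The bookkeeping follows the surgery formulae of \cite{O08,BN10}. In Section \ref{s:chain} we show that a long chain either causes a large loss of genus, or makes the surface look like a cuspidal edge to high order. Cuspidal edges on a smooth surface are treated in Section \ref{s:proof} by means of differential operators, and this completes the proof. The last section proves (1)--(4).

\section{Preliminaries and notations}\label{s:prel}

\subsection{Notations regarding a resolution}\label{ss:res} See \cite{N22} for details. Let $Y$ be a good resolution of a normal surface singularity with rational homology sphere link, regarded as a germ along $E=\bigcup_{v\in\cV}E_v$. Let $T$ be its graph and $\delta_v$ the valency of $v$. We write $L\subset L'$ for the lattice of cycles and its dual, $H=L'/L$, and $l_v$ for the $E_v$--coefficient of $l$. The cycles $E_v^*$ and $Z_K$ are defined by $(E_v^*,E_u)=-\delta_{uv}$ and $(Z_K,E_v)=E_v^2+2$. Put $\cS'=\{l\in L':(l,E_v)\le0\text{ for all }v\}$. A nonzero element of $\cS'$ has all its coefficients positive.

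The group $\Pic^0(Y)=H^1(\cO_Y)$ is a complex vector space. Hence its elements have complex powers, and $l\mapsto\cO(l)$ extends uniquely to a homomorphism $L'\to\Pic(Y)$.

Let $\cL$ be a line bundle with $c_1(\cL)=-l$. The generalized Grauert--Riemenschneider theorem states that
\begin{equation}\label{eq:GR}
H^1(Y,\cL)=0\qquad\text{if } l-Z_K\in\cS'.
\end{equation}
A \emph{meromorphic section} will always have poles along $E$ only. If $m$ is the exceptional part of its divisor, then $l+m\in\cS'$. In particular, if $\cL\in\Pic^0(Y)$, then all meromorphic sections are holomorphic. If one of them has order zero along some $E_v$, then it vanishes nowhere and $\cL$ is trivial.

Set $\rho(\cL)=h^1(\cL)+\big((Z_K-2l)^2+|\cV|\big)/8$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\rho(\cL(m))-\rho(\cL)=\dim H^0(\cL(m))/H^0(\cL)\qquad(m\in L,\ m\ge0).
\end{equation}
So $\rho(\cL(m))$ is constant for $m\gg0$. We denote this value by $\bar\rho(\cL)$. Note that $\bar\rho(\cO)=\rho(\cO)$. Finally, set
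\[
c(T)=\frac1{24}\Big(\sum_vE_v^2+3|\cV|-\sum_v(\delta_v-2)(E_v^*)^2\Big).
\]
If $T$ is unimodular, then $c(T)=-\lambda(M)$ by \cite[\S5]{NN02}. Thus $\sw(T)=c(T)-(Z_K^2+|\cV|)/8$, and this is an integer.

\subsection{Rooted graphs} Let $T$ be rooted at $w$, not necessarily unimodular. The components $B_c$ of $T\setminus w$ are its \emph{branches}. They are rooted at the neighbours of $w$, and an index $c$ refers to $B_c$. Every $l\in L'$ has an orthogonal decomposition
\[
l=\sum_cR_cl+\frac{l_w}{\alpha}E_w^*,\qquad R_cl\in L'(B_c),
\]
and $R_cZ_K$ is the cycle $Z_K$ of $B_c$. Let $\ell_c(l)$ be the coefficient of $R_cl$ at the root of $B_c$. Then
\begin{equation}\label{eq:deg}
-(l,E_w)=\frac{l_w}{\alpha}-\sum_c\ell_c(l),\qquad
\frac1\alpha=-E_w^2-\sum_c\alpha_c,\qquad \alpha|H|=\prod_c|H_c|.
\end{equation}
Define $\kappa=(Z_K)_w/2$ and
\[
g(T)=\kappa+\frac\alpha2,\qquad
n(T)=\frac1{24}\Big(1+\alpha^2+\sum_v(\delta_v-2)(E_v^*,E_w^*)^2\Big).
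\]
For $v\in B_c$, the number $(E_v^*,E_w^*)$ is $\alpha$ times the corresponding number in $B_c$. Also, $(E_v^*)^2$ is its value in $B_c$ minus $(E_v^*,E_w^*)^2/\alpha$. Substitution gives
\begin{equation}\label{eq:rec}
n(T)=\alpha^2\sum_cn(B_c)+\frac{1-\alpha^2}{24},\qquad
c(T)=\sum_cc(B_c)+\frac18+\frac1\alpha\Big(n(T)-\frac{2+\alpha^2}{24}\Big).
\end{equation}

For unimodular $T$ put $\omega(T)=n(T)+\binom{g(T)}2$. If all the branches are unimodular and $\alpha=1$, then $T$ is unimodular, and \eqref{eq:deg} and \eqref{eq:rec} give
\begin{equation}\label{eq:add}
g(T)=\sum_cg(B_c),\qquad n(T)=\sum_cn(B_c),\qquad \sw(T)=\sum_c\sw(B_c)+\omega(T).
\end{equation}
This applies to $T[m]$ for $m\ge1$, and to $\Gamma(m_1,\dots,m_k)$ rooted at its centre. In particular $g$, $n$ and $\omega$ are the same for all $T[m]$, and $\sw(T[m])=\sw(T)+m\omega$. So $\omega$ is an integer.

\subsection{Sets of exponents} Let $S=\{s_0<s_1<\cdots\}$ be a subset of a coset of $\Z$ in $\mathbb Q$, with $s_i=\gamma+i$ for $i\gg0$. We call $\gamma$ the \emph{charge} of $S$, and $\wt(S)=\sum_i(\gamma+i-s_i)\ge0$ its \emph{weight}. Then
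\begin{equation}\label{eq:wt}
(1-e^{-x})\sum_{s\in S}e^{-sx}=e^{-\gamma x}+\wt(S)\,x^2+O(x^3).
\end{equation}
For a finite set $I\subset\N=\Z_{\ge0}$ write $\|I\|=\sum_{a\in I}a-\binom{\#I}2$. If $S\subset\N$ has set of gaps $G=\N\setminus S$, then $\gamma=\#G$ and $\wt(S)=\|G\|$.

A space of Laurent series in $z$ is \emph{bounded} if it lies between $z^N\C\{z\}$ and $z^{-N}\C\{z\}$ for some $N$. The orders of its nonzero elements form a set as above.

\section{Wronskians}\label{s:wr}

\subsection{} Fix distinct points $\xi_1,\dots,\xi_k\in\C$. For each $c$ let $\Lambda_c(j)$ be a matrix over $\C[j]$ with $g_c$ rows and generic rank $g_c$. Its columns are indexed by $\N$, and only finitely many are nonzero. Let it act on the Taylor coefficients at $\xi_c$. Together these matrices define a map $\Lambda(j):\C[z]\to\C^g$, where $g=\sum g_c$. Let $p_I(j)$ be the minor of $\Lambda(j)$ on the monomials $z^a$, $a\in I$. Let $G$ be the set of those $a$ for which $\Lambda(j)z^a$ is not a $\C(j)$--linear combination of the preceding columns.

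\begin{lemma}\label{lem:W}
Assume that the maximal minor of $\Lambda_c(j)$ on any set $I$ of columns has degree at most $n_c-\|I\|$. Then $\#G=g$ and
\[
\deg p_G+\|G\|\le\sum_cn_c .
\]
\end{lemma}

\begin{proof}
The components of $\Lambda(j)(e^{xz})$ in the $c$-th block have the form $e^{x\xi_c}\cdot(\text{polynomial})$. All $g$ components are linearly independent over $\C(j)$. So $\#G=g$, and their Wronskian with respect to $x$ is $e^{x\sum g_c\xi_c}Q(j,x)$ for a nonzero polynomial $Q$.

By multilinearity, this Wronskian is a sum over tuples $(I_c)$. Each term is the product of the minors of the $\Lambda_c$ on the $I_c$, times the Wronskian of the functions $x^ae^{x\xi_c}/a!$, $a\in I_c$. We have
\[
\partial^i(x^ae^{x\xi})=e^{x\xi}\sum_b\binom ib\xi^{i-b}\,\partial^bx^a.
\]
Hence the last Wronskian is, up to its exponential factor, a linear combination of products $\prod_c\det(\partial^bx^a)_{a\in I_c,\,b\in J_c}$. The $c$-th factor has degree at most $\|I_c\|$. So $Q$ has total degree at most $\sum n_c$.

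Expanding at $x=0$ instead, the Wronskian is $\sum_Ic_I\,p_I(j)\,x^{\|I\|}$, with nonzero Vandermonde constants $c_I$. If $p_I\ne0$, then $I\ge G$ term by term. So the lowest term of $Q$ in $x$ is $c_G\,p_G(j)\,x^{\|G\|}$.
\end{proof}

\begin{corollary}\label{cor:W}
Let $M_c$ be a bounded space of Laurent series at $\xi_c$, with set of orders $S_c$. Let $W$ be the space of rational functions which are regular on $\C\setminus\{\xi_c\}_c$ and lie in $M_c$ at each $\xi_c$.

(a) The charge of the set $\deg W$ of degrees is the sum of the charges of the $S_c$, and $\wt(\deg W)\le\sum\wt(S_c)$.

(b) Let $\psi_c$ be holomorphic at $\xi_c$, and define $W_j$ by the spaces $e^{j\psi_c}M_c$. If equality holds in (a) for infinitely many $j$, then $\deg W_j$ is the same for all $j\in\C$.
\end{corollary}

\begin{proof}
After multiplying by a power of $\prod(z-\xi_c)$, we may assume that all $M_c$ consist of power series. We may also assume $\psi_c(\xi_c)=0$. The space $M_c$ is cut out by one equation for each gap $h$ of $S_c$, which expresses the $h$-th coefficient in terms of the lower ones. Composing with $e^{-j\psi_c}$, we get a matrix $\Lambda_c(j)$ whose entry $(h,a)$ has degree at most $h-a$. So Lemma \ref{lem:W} applies with $n_c=\wt(S_c)$.

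Whenever $p_G(j)\ne0$, we have $\deg W_j=\N\setminus G$. Taking $\psi_c=0$ gives (a). In (b) we get $\|G\|=\sum n_c$, so $p_G$ is a nonzero constant.
\end{proof}

\section{Sections along a transversal curve}\label{s:curve}

\subsection{Restriction to a curve} Let $T$ be a rooted graph, realized by $Y$. Let $D$ be a smooth curve germ meeting $E_w$ transversally at a smooth point $P$ of $E$. The neighbourhood $Y_c$ of the branch $B_c$ has its own such curve $D_c$, namely the germ of $E_w$.

Let $c_1(\cL)=-l$. Denote by $M(\cL)$ the space of restrictions to $D$ of meromorphic sections of $\cL$, and put
\[
S(\cL)=l_w+\{\text{orders at $P$ of the nonzero elements of }M(\cL)\}.
\]
We call the elements of $S(\cL)$ \emph{heights}. They are nonnegative, and $S(\cL)=S(\cL(m))$ for $m\in L$.

By \eqref{eq:GR}, the map $H^0(\cL)\to H^0(\cL|_D)$ is onto if $l-E_w^*-Z_K\in\cS'$. So $M(\cL)$ is bounded. Twisting by $-Z_K-E_w^*$, we see in particular that
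\begin{equation}\label{eq:cond}
z^{2g(T)}\C\{z\}\subset M(\cL)\subset\C\{z\}\qquad\text{if $T$ is unimodular and }\cL\in\Pic^0(Y).
\end{equation}

\subsection{The filtration by the root}\label{ss:filt} Let $\pi:Y\to Y'$ contract the branches, and put $\hat\cL=(\pi_*\cL)^{\vee\vee}$. The quotient $\cF(\cL)=\hat\cL/\widehat{\cL(-E_w)}$ is the sheaf of rational sections of $\cL|_{E_w}$ which lie in $M(\cL|_{Y_c})$ at the point where $B_c$ is attached, and are regular elsewhere. Let $p(\cL)$ be the dimension of the image of $H^0(\hat\cL)$ in $H^0(\cF(\cL))$.

Let $\rho'(\cL)$ be the value of $\rho(\cL(m))$ for $m\gg0$ supported on the branches. By \eqref{eq:RR} and the Leray spectral sequence,
\begin{equation}\label{eq:rho}
\begin{aligned}
p(\cL)&=\rho'(\cL)-\rho'(\cL(-E_w)),\\
\rho'(\cL)&=h^1(\hat\cL)+\sum_c\bar\rho(\cL|_{Y_c})+\frac18-\frac{(l_w-\kappa)^2}{2\alpha}.
\end{aligned}
\end{equation}
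If $l_w\le0$, then $\rho'(\cL)=\bar\rho(\cL)$.

If $l_w$ exceeds a constant depending on $T$, then $h^1(\hat\cL)=0$. Indeed, choose $m\in L$ supported on the branches so that each $R_c(l+m-Z_K)$ lies in a fixed finite subset of $\cS'(B_c)$. For large $l_w$ we get $l+m-Z_K\in\cS'$ from \eqref{eq:deg}. Hence $H^1(\pi_*\cL(-m))=0$, and this sheaf has finite colength in $\hat\cL$. It follows that, for large $l_w$, we have $p(\cL)=h^0(\cF(\cL))$ and $H^0(\hat\cL)\to H^0(\cL|_D)$ is onto.

Put $\cF_j=\cF(\cO(-jE_w))$. The long exact sequences now give
\begin{equation}\label{eq:pg}
p_g(Y)-\sum_cp_g(Y_c)=h^1(\cO_{Y'})=\sum_{j\ge0}\Big(p(\cO(-jE_w))-\chi(\cF_j)\Big)\le\sum_{j\ge0}h^1(\cF_j).
\end{equation}

\subsection{A line in the Picard group} Set
\[
\cN=\cO(D)\otimes\cO(E_w^*)\in\Pic^0(Y),\qquad \cL(l,j)=\cO(-l)\otimes\cN^{j}\quad(l\in L',\ j\in\C).
\]
Then
\begin{equation}\label{eq:shift}
\cL(l,j)(D)=\cL(l+E_w^*,j+1),\qquad \cL(l,j)|_{Y_c}=\cL_c(R_cl,\alpha j-l_w).
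\end{equation}

\begin{lemma}\label{lem:gen}
Fix $l$. Both $h^1(\cL(l,j))$ and $S(\cL(l,j))$ are independent of $j$ outside a finite set. The size of this set is bounded in terms of $T$ and $l$ only.
\end{lemma}

\begin{proof}
When treating $S$, we first twist by a cycle so that all meromorphic sections become holomorphic. By \eqref{eq:GR} there is a large cycle $Z$, depending only on $T$ and $l$, such that $H^1(\cL(l,j)(-Z))=0$. Then $h^1$ is determined by $h^0(\cL(l,j)|_Z)$. The set $S$ is determined by the dimensions of the subspaces of sections on $Z$ which vanish on $D$ to a given order at most $Z_w$.

Let $\Delta$ consist of one transversal curve for each $E_v$, disjoint from $D$. By \eqref{eq:GR}, $H^1(\cO(a\Delta-E))=0$ for some $a$ depending only on $T$. Also, $H^1(\cO(-E))\to H^1(\cO)$ is onto, since $H^1(\cO_E)=0$. So $\cN$ is represented by a germ $\phi$ of $\cO(a\Delta-E)$ along $\Delta$. On $Z$ we have $\phi^s=0$, where $s=\max Z_v$.

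Thus the sections of $\cL(l,j)|_Z$ are the sections $f$ of $\cO(-l)(as\Delta)|_Z$ for which $e^{j\phi}f$ is regular along $\Delta$. These are linear conditions, polynomial in $j$ of degree less than $s$, on a space of bounded dimension. Each of the ranks in question drops only at the zeros of a minor.
\end{proof}

We call $j$ \emph{generic} if it avoids the countably many exceptional values that arise from Lemma \ref{lem:gen} and \eqref{eq:shift}, for $Y$ and for all $Y_c$. For generic $j$ we write $p(l)$, $\rho'(l)$, $\bar\rho(l)$, $S(l)$ for the invariants of $\cL(l,j)$. The last two depend only on the class $h$ of $l$ in $H$. Put
\[
\varrho=\frac1{|H|}\sum_{h\in H}\bar\rho(h),\qquad
\Phi(x)=\frac{1-e^{-x}}{|H|}\sum_{h\in H}\ \sum_{s\in S(h)}e^{-sx}.
\]

\begin{proposition}\label{prop:weight}
For every rooted graph $T$ and every pair $(Y,D)$ realizing it:

(a) $\Phi(x)=e^{-g(T)x}(1+\nu x^2+O(x^3))$ with $\nu\le n(T)$;

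(b) $\varrho\le c(T)$;

(c) if $\nu=n(T)$, then $\cN$ is trivial.
\end{proposition}

\begin{proof}
We use induction on the number of vertices; the set of branches may be empty. Write $F\preceq F'$ if $F'-F=\epsilon x^2+O(x^3)$ with $\epsilon\ge0$. The functions $p$ and $\rho'$ are defined on $\bar L=L'/\langle E_v:v\ne w\rangle$. We have $\bar L/\Z E_w=H$ and $\bar L/\Z E_w^*=\prod H_c$. Put
\[
\Psi(x)=\frac{(1-e^{-x})(1-e^{-\alpha x})}{|H|}\sum_{l\in\bar L}p(l)\,e^{-l_wx}.
\]

{\bf Step 1.} We expand $\Psi$. By \eqref{eq:rho}, the last sum equals $(1-e^x)K(x)$, where
\[
K(x)=\sum_{l\in\bar L}\big(\rho'(l)-\bar\rho(l)\big)e^{-l_wx}.
\]
The coefficients of $K$ vanish for $l_w\le0$. For large $l_w$ they are given by \eqref{eq:rho} with $h^1=0$. Split $\bar L$ into finitely many arithmetic progressions on which the classes in $H$ and in all $H_c$ are constant. These classes are equidistributed, and the total density of the values $l_w$ is $|H|$. By the Euler--Maclaurin formula, $K$ has the same polar part at $x=0$ as
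\[
|H|\int_0^\infty\Big(\sum_c\varrho_c-\varrho+\frac18-\frac{(t-\kappa)^2}{2\alpha}\Big)e^{-tx}\,dt .
\]
That is,
\[
K=-\frac{|H|\,e^{-\kappa x}}{\alpha x^3}\Big(1+\alpha\big(\varrho-\textstyle\sum_c\varrho_c-\frac18\big)x^2+O(x^3)\Big).
\]
Therefore $\Psi=e^{-g(T)x}(1+\nu'x^2+O(x^3))$, where
\begin{equation}\label{eq:nu}
\nu'=\alpha\Big(\varrho-\sum_c\varrho_c-\frac18\Big)+\frac{2+\alpha^2}{24}.
\end{equation}

{\bf Step 2.} We show that $\Phi\preceq\Psi$. Fix $h$ and a generic $j$. For $l\in\bar L$ of class $h$ with $l_w=a$, put $\cL=\cL(l,j)$. The space $M=M(\cL)$ does not depend on $a$. Let $M^a\subset M$ consist of the elements of height at least $a$, and let $\Fil^a\subset M^a$ be the image of $H^0(\hat\cL)$. The kernel of $H^0(\hat\cL)\to\Fil^a$ is $H^0(\widehat{\cL(-D)})$. So \eqref{eq:shift} gives
\[
\dim\Fil^a/\Fil^{a+1}=p(l)-p(l-E_w^*).
\]
The numbers $e_a=\dim M^a/\Fil^a$ vanish for $|a|\gg0$. Summing over $a$ and $h$, we get
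\[
\Psi-\Phi=\frac{1-e^{-x}}{|H|}\sum_{h,a}e_a\big(e^{-(a-1)x}-e^{-ax}\big)\succeq0.
\]

{\bf Step 3.} Choose a representative $l$ of each coset of $\Z E_w^*$ in $\bar L$, with $l=0$ for the trivial coset. Put $\cL=\cL(l,j)$ with $j$ generic. Identify $E_w\setminus P$ with $\C$, and trivialize $\cL$ over it algebraically. Let $W$ be the space attached in Corollary \ref{cor:W} to the spaces $M(\cL|_{Y_c})$. Their sets of orders are $S(\cL|_{Y_c})-\ell_c(l)$.

The space $H^0(\cF(\cL(bD)))$ consists of the elements of $W$ of degree at most $b-(l,E_w)$. Call its dimension $f(l+bE_w^*)$. Then $f\ge p$ on $\bar L$, with equality at all but finitely many points. So replacing $p$ by $f$ increases $\Psi$ in the sense of $\preceq$.

By \eqref{eq:deg}, the coset of $l$ contributes to $(1-e^{-\alpha x})\sum f(l')e^{-l'_wx}$ the sum of $e^{-\alpha sx}$ over $s\in\deg W+\sum_c\ell_c(l)$. By Corollary \ref{cor:W}(a) and \eqref{eq:wt},
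\[
(1-e^{-\alpha x})\sum_{s\in\deg W+\sum\ell_c(l)}e^{-\alpha sx}\ \preceq\ \prod_c\Big((1-e^{-\alpha x})\sum_{s\in S(\cL|_{Y_c})}e^{-\alpha sx}\Big).
\]
Summing over the cosets, that is over $\prod H_c$, we obtain
\[
\Psi\preceq\alpha\,\frac{1-e^{-x}}{1-e^{-\alpha x}}\prod_c\Phi_c(\alpha x).
\]

{\bf Step 4.} Comparing the coefficients of $x^2$ in the logarithms, and using induction and \eqref{eq:rec}, we find
\[
\nu\le\nu'\le\alpha^2\sum_c\nu_c+\frac{1-\alpha^2}{24}\le n(T).
\]
This proves (a). Part (b) follows from $\nu'\le n(T)$, \eqref{eq:nu}, \eqref{eq:rec} and induction.

Assume that $\nu=n(T)$. Then all the inequalities above are equalities. By induction every $\cN_c$ is trivial, hence so is $\cN|_{Y_c}$. Thus an additive cocycle representing $\cN$ is a coboundary both on $Y_c$ and on $E_w$. Let $\psi_c$ be the difference of the two primitives on $D_c$, with the appropriate sign. The space $W=W_j$ of the trivial coset is then defined by the spaces $e^{j\psi_c}M(\cO_{Y_c})$.

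Since $1\in W_0$, Corollary \ref{cor:W}(b) shows that $0\in\deg W_j$. So $p(0)=f(0)>0$. This means that $\cN^j$, for generic $j$, has a meromorphic section of order zero along $E_w$. By \ref{ss:res}, $\cN^j$ is trivial, and hence so is $\cN$.
\end{proof}

\subsection{The unimodular case} Let $T$ be unimodular. By Proposition \ref{prop:weight}(a), for generic $j$ the set $S(\cN^j)\subset\N$ has $g(T)$ gaps and weight at most $n(T)$. Equivalently, the sum of its gaps is at most $\omega(T)$. In particular $n(T)\ge0$.

\begin{definition}
The pair $(Y,D)$ is \emph{full} if this sum equals $\omega(T)$.
\end{definition}

Parts (c) and (b) of the proposition give
\begin{equation}\label{eq:full}
(Y,D)\text{ is full}\ \Longrightarrow\ \cN\text{ is trivial}\ \Longrightarrow\ p_g(Y)\le\sw(T).
\end{equation}

\section{Long chains}\label{s:chain}

\subsection{The loss of genus}\label{ss:loss} Let $T$ be unimodular, with invariants $g,n,\omega$, and fix any analytic structure on $T[m]$, $m\ge1$. Let $E_0=E_w$, and let $E_1,\dots,E_m$ be the curves of the chain. Let $Y_i$ be the neighbourhood of $T[i]$. For $i<m$ its transversal curve $D_i$ is the germ of $E_{i+1}$, and we write $\cN_i$ for the corresponding bundle.

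\begin{lemma}\label{lem:leg}
Let $0\le i<m$ and $r=m-i$. Then
\[
p_g(Y_m)-p_g(Y_i)\le\sum_{j\ge0}\#\{a\in\N\setminus S(\cN_i^{-j}):\ a>\lfloor j/r\rfloor\}.
\]
If $r>1$, $\cN_i$ is trivial and $\cN_{i+1}$ is not, then $r-1$ may be subtracted from the right hand side.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pg} with the root $E_{i+1}$. The branches are $T[i]$ and an $A_{r-1}$--chain, which is empty for $r=1$. Let $\alpha_i=\alpha(T[i])$. The bundle $\cO(-jE_{i+1})$ has degree $j(\alpha_i+1)$ on $E_{i+1}$.

At $T[i]$, the stalk of $\cF_j$ has the set of orders $j\alpha_i+S(\cN_i^{-j})$. On the $A_{r-1}$--chain, a function of order $j$ along $E_{i+1}$ has order at least $j-\lfloor j/r\rfloor$ along $E_{i+2}$. All orders from this one on occur in the stalk, as one sees from the monomials of the $A_{r-1}$ singularity.

So $\cF_j$ is a subsheaf of a line bundle of degree $d=\lfloor j/r\rfloor$. It is defined by one local condition, with set of orders $S=S(\cN_i^{-j})$. Hence
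\[
\chi(\cF_j)=d+1-\#(\N\setminus S),\qquad p(\cO(-jE_{i+1}))\le\#(S\cap[0,d]).
\]
This gives the inequality.

In the situation of the second statement, let $0<j<r$. Then $d=0$ and $0\in S$, so the estimate used above is $p\le1$. We claim that $p=0$. Otherwise some function has order exactly $j$ along $E_{i+1}$, and hence order at least $j$ along $E_{i+2}$. On $Y_{i+1}$ it defines a meromorphic section of $\cN_{i+1}^{-j}$ of order zero along $E_{i+1}$. Then $\cN_{i+1}$ is trivial, a contradiction.
\end{proof}

\begin{proposition}\label{prop:loss}
There is $C=C(T)\ge0$, independent of $m$ and of the analytic structure, such that $p_g(Y_m)\le\sw(T[m])+C$. If $(Y_i,D_i)$ is not full for some $i<m$, then
\[
p_g(Y_m)\le\sw(T[m])+C-(m-i).
\]
\end{proposition}

\begin{proof}
If all the sets in Lemma \ref{lem:leg} are equal, then its right hand side is $r$ times the sum of their gaps. So if $(Y_{m-1},D_{m-1})$ is full, the lemma and \eqref{eq:full} give $p_g(Y_m)\le\sw(T[m])$. It remains to prove the second statement, and we may take $i$ minimal.

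Assume $i=0$. By Lemma \ref{lem:gen}, all but boundedly many of the sets $S(\cN_0^{-j})$ equal one set, whose gaps have sum at most $\omega-1$. By \eqref{eq:cond}, each exceptional $j$ contributes at most $2g$ in Lemma \ref{lem:leg}. Also, $p_g(Y_0)$ is bounded by the path bound of $T$. Hence $p_g(Y_m)\le m(\omega-1)+\mathrm{const}$.

Assume $i>0$ and that $\cN_i$ is trivial. Then \eqref{eq:full} and Lemma \ref{lem:leg} give
\[
p_g(Y_m)\le\sw(T[i])+(m-i)(\omega-1).
\]

Finally, assume $i>0$ and that $\cN_i$ is not trivial. The pair $(Y_{i-1},D_{i-1})$ is full. The second part of Lemma \ref{lem:leg}, applied to $i-1$, gives
\[
p_g(Y_m)\le\sw(T[i-1])+(m-i+1)\omega-(m-i).\qedhere
\]
\end{proof}

\subsection{Full chains and cuspidal edges} We keep the notation of \ref{ss:loss}.

\begin{proposition}\label{prop:edge}
Let $N\ge1$ and $N+1\le i<m$. Assume that $(Y_l,D_l)$ is full for all $l\le i$. Put $R=H^0(\cO_{Y_i})$ and $S=S(\cO_{Y_i})$. Then there are a generator $\tau\in R$ of the ideal of $D_i$ and a local equation $z$ of $E_i$ at $E_i\cap D_i$ with the following properties.

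(a) The functions $z$ and $\tau/z$ are local coordinates, and expansion in $z,\tau$ embeds $R/\tau^N$ into $\C\{z\}[\tau]/(\tau^N)$.

(b) For every $a\in S$, the image contains an element of the form $z^a\cdot(\mathrm{unit})$.
\end{proposition}

\begin{proof}
Since $\cN_i$ is trivial, there is a function $\tau$ with divisor $E_i^*+D_i$. It has order one along $E_1,\dots,E_i$. Its restriction to $Y_l$ has divisor $E_l^*+D_l$, with the dual taken in $T[l]$.

We first describe the leading forms along $E_l$, $1\le l\le i$. Put $S_l=S(\cO_{Y_l})$. Let $I_a$ be the ideal of functions on $Y_l$ of order at least $a$ along $E_l$. Let $V_a$ be the space of restrictions $(f/\tau^a)|_{E_l}$, $f\in I_a$. Take a coordinate $\xi$ on $E_l$ with a zero at $E_{l-1}$ and a pole at $D_l$. The elements of $V_a$ are polynomials in $\xi$ of degree at most $a$, whose orders at $0$ lie in $S_{l-1}$. Therefore
\[
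\#(S_l\cap[0,a])\le\dim I_0/(\tau,I_{a+1})=\dim V_a\le\#(S_{l-1}\cap[0,a]).
\]
The sets $S_l$ and $S_{l-1}$ have the same charge and the same weight. So all these are equalities, and $S_l=S$ for every $l$. If $a\in S$, then $V_a$ contains an element of order $a$, that is, $\xi^a\in V_a$. Since $V_{a-1}\subset V_a$, we conclude that
\begin{equation}\label{eq:lead}
V_a=\mathrm{span}\{\xi^b:b\in S,\ b\le a\}.
\end{equation}

The curves $E_{i-N+1},\dots,E_i$ form an $A_N$--chain. Near this chain there is a function $z$ with divisor $\sum_{l=1}^{N+1}lE_{i+1-l}$. The local ring of the $A_N$ singularity is generated by $z$, $\tau$ and $\tau^{N+1}/z$. So every $f\in R$ is a series in the monomials $z^b\tau^e$ with $e\ge0$ and $e+(N+1)b\ge0$. Negative powers of $z$ occur only with $e>N$, and (a) follows.

Let $v$ be the order along $E_{i-N+1}$. It is the monomial valuation with $v(z)=N$ and $v(\tau)=1$, and we may take $\xi=z/\tau^N$. We claim that for each $a\in S$ there is $f_a\in R$ such that $f_a|_{D_i}$ has order $a$ and $v(f_a)=Na$.

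We use induction on $a$. Take $f\in R$ such that $f|_{D_i}$ has order $a$; then $v(f)\le Na$. Suppose $v(f)<Na$, and let $z^b\tau^e$ be the monomial with the largest $b$ in the $v$--leading form of $f$. Then $b<a$, and so $e>0$. Moreover $b\in S$ by \eqref{eq:lead}. The monomial with the largest exponent of $z$ in the leading form of $f_b$ is $z^b$. So subtracting a constant multiple of $\tau^ef_b$ lowers $b$ or raises $v(f)$, and it does not change $f|_{D_i}$. After finitely many steps $v(f)=Na$. This proves the claim.

A monomial $z^b\tau^e$ of $f_a$ with $b<a$ has $e\ge N(a-b)\ge N$. This gives (b).
\end{proof}

\section{The proof of the main theorem}\label{s:proof}

\subsection{Cuspidal edges on a smooth surface} Take $k$ smooth, pairwise transversal curve germs in $(\C^2,0)$. Blow up the origin, and then blow up $r$ more times along each germ. Let $(z_c,\tau_c)$ be coordinates at the point where the $c$-th germ meets the exceptional curve. We require the germ to be $z_c=0$ and the exceptional curve to be $\tau_c=0$.

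Let $S_c\subset\N$ have $g_c$ gaps and weight $n_c$. For each $a\in S_c$ choose an element $z_c^a\cdot(\text{unit})$ of $\C[[z_c,\tau_c]]$. Let $A_c$ be the closed $\C[[\tau_c]]$--submodule spanned by these elements.

\begin{proposition}\label{prop:lin}
Put $g=\sum g_c$ and $n=\sum n_c$. The cokernel of
\[
\C[[x,y]]\longrightarrow\bigoplus_c\C[[z_c,\tau_c]]/A_c
\]
has dimension at most $r\sum_c\big(n_c+\binom{g_c}2\big)+n+\binom g2$.
\end{proposition}

\begin{proof}
Choose $x,y$ so that the germs are $y=\phi_c(x)$, and put $t=x$ and $\theta=t\partial_t$. In Steps 1 and 2 we fix $c$. Let $G_c$ be the set of gaps of $S_c$, and let $\omega_c=n_c+\binom{g_c}2$ be their sum.

{\bf Step 1.} We describe $A_c$ by differential equations. Put $\zeta=(y-\phi_c(x))/x$. Multiplying $z_c$ by a unit, and replacing $\tau_c$ by a power series in $\tau_c$, we may assume that $z=z_c=\zeta/t^r$ and that $\tau=\tau_c$ satisfies $\tau/t\equiv1\bmod z$. For $u\in\C[[t]]$ we have
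\[
u(\tau)=\sum_{i\ge0}\frac{(\log(\tau/t))^i}{i!}\,(\theta^iu)(t).
\]
Let $f_a$, $a\in S_c$, be the chosen generators, and put $f_a=z^a$ for $a\in G_c$. Consider the map $(u_a)_{a\in\N}\mapsto\sum u_a(\tau)f_a$, and expand its values in powers of $z$. It is given by a lower triangular matrix over the ring $\C[\theta][[t]]$ of operators $\sum t^lq_l(\theta)$. The diagonal entries are units of $\C[[t]]$, and the entry $(b,a)$ has degree at most $b-a$ in $\theta$.

The inverse matrix has the same properties. Its rows indexed by $G_c$ define a surjection $\C[[z,t]]\to\C[[t]]^{g_c}$ with kernel $A_c$. Multiply the $a$-th column of these rows on the right by $t^{ra}$, and call the result $\Theta$. The $c$-th component of our map is $\Theta$ applied to the coefficients of the expansion in powers of $\zeta$.

{\bf Step 2.} We row reduce $\Theta$. Let $\mathcal K=\C(\theta)((t))$ be the skew field with $q(\theta)t=tq(\theta+1)$. The map $t^lq(\theta)+(\text{higher terms})\mapsto(l,\deg q)$ is a homomorphism $\mathcal K^*\to\Z^2$. By \cite{Di43} it extends to a homomorphism $\Det:GL_{g_c}(\mathcal K)\to\Z^2$, which vanishes on elementary matrices and is the sum over the entries on diagonal matrices. Gaussian elimination shows two things for a matrix in $GL_{g_c}(\mathcal K)$ with entries in $\C(\theta)[[t]]$. The first component of $\Det$ is nonnegative. If the reduction modulo $t$ is invertible, then $\Det=(0,\deg\det(\text{reduction}))$.

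Let $O$ be either $\C[\theta]$ or the ring $O_\infty$ of rational functions of degree at most $0$. Both are principal ideal domains, stable under $\theta\mapsto\theta+1$, and their units have degree $0$. Suppose that the rows of a matrix over $O[[t]]$ become dependent over $\C(\theta)$ modulo $t$. After multiplying on the left by an element of $GL_{g_c}(O)$, one row is divisible by $t$, and we divide it by $t$. This operation subtracts $(1,0)$ from $\Det$ of every invertible maximal square submatrix. So the process stops if there is such a submatrix.

Taking $O=O_\infty$, we obtain:
\begin{equation}\label{eq:det}
\text{the second component of $\Det$ is $\le0$ on matrices with entries in }O_\infty[[t]].
\end{equation}

Now take $O=\C[\theta]$ and apply the process to $\Theta$. The submatrix on the columns $G_c$ is triangular, with $\Det=(r\omega_c,0)$. So after $\mu_c\le r\omega_c$ divisions we get $\Theta=U\Theta'$, where the reduction $\Lambda_c(\theta)$ of $\Theta'$ has generic rank $g_c$. The operator $U$ on $\C[[t]]^{g_c}$ has a cokernel of dimension $\mu_c$.

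Let $I$ be a set of columns on which the minor of $\Lambda_c$ is nonzero, of degree $d$. Then $\Det\,\Theta_I=(\mu_c,d)$. By Step 1, the matrix
\[
\mathrm{diag}(\theta^{-h})_{h\in G_c}\ \Theta_I\ \mathrm{diag}(\theta^a)_{a\in I}
\]
has entries in $O_\infty[[t]]$. So \eqref{eq:det} gives $d\le\omega_c-\sum_{a\in I}a=n_c-\|I\|$. Thus the matrices $\Lambda_c(j)$ satisfy the hypothesis of Lemma \ref{lem:W}, at the distinct points $\xi_c=\phi_c'(0)$.

{\bf Step 3.} The dimension to be estimated is at most $\sum\mu_c$ plus the dimension of the cokernel of the map $\C[[x,y]]\to\C[[t]]^g$ given by the matrices $\Theta'$. This map respects the filtrations by order. For a polynomial $q$ of degree at most $j$, it sends $x^jq(y/x)$ to $t^j\Lambda(j)q+O(t^{j+1})$. So its cokernel has dimension at most
\[
\sum_{j\ge0}\mathrm{codim}\ \Lambda(j)\big(\C[z]_{\le j}\big).
\]
Let $G$ be as in Lemma \ref{lem:W}. The square submatrix of $\Lambda(j)$ on $G$ has corank at most the order of vanishing of $p_G$ at $j$. So the $j$-th term is at most this order plus $\#\{a\in G:a>j\}$. By the lemma, the sum is at most
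\[
\deg p_G+\sum_{a\in G}a\ \le\ n+\binom g2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}} Write $g_c,n_c,\omega_c$ for the invariants of $T_c$, and put $g=\sum g_c$ and $n=\sum n_c$. Let $C$ be the largest of the constants $C(T_c)$ of Proposition \ref{prop:loss}. Set
\[
r=kC+2g^2+1,\qquad N=2g(r+1)+1,\qquad m_0=r+N+1.
\]
Let $Y$ be any resolution with graph $\Gamma=\Gamma(m_1,\dots,m_k)$, where all $m_c\ge m_0$. Let $F_0$ be the central curve, and let $Y_{c,i}$ be the neighbourhood of $T_c[i]$. Put $i_c=m_c-r$.

\vspace{1mm}

{\bf Case 1.} Some $Y_{c,i}$ with $i\le i_c$ is not full.

Apply \eqref{eq:pg} with the root $F_0$. By \eqref{eq:cond}, $\cF_j$ contains a line bundle of degree $j(k+1)-\sum_c(j+2g_c)=j-2g$ with finite colength. So $\sum_jh^1(\cF_j)\le2g^2$. By Proposition \ref{prop:loss} and \eqref{eq:add},
\[
p_g(Y)\le\sum_c\sw(T_c[m_c])+kC-r+2g^2<\sw(\Gamma).
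\]

{\bf Case 2.} All $Y_{c,i}$ with $i\le i_c$ are full.

Let $Y\to X'$ contract the subgraphs $T_c[i_c]$. The remaining curves are $F_0$ and $k$ chains $F_{c,1},\dots,F_{c,r}$ of $(-2)$--curves, numbered starting from $F_0$. By \eqref{eq:full},
\begin{equation}\label{eq:case2}
p_g(Y)=\sum_cp_g(Y_{c,i_c})+h^1(\cO_{X'})\le\sum_c\sw(T_c[i_c])+h^1(\cO_{X'}).
\end{equation}

We first truncate. The coefficient of $Z_K$ at $F_{c,l}$ is $2g-1+l(2g_c-1)$, where $F_{c,0}=F_0$. The coefficient of $F_0^*$ there is $1$. So the image $Z$ of $Z_K+(r+2)F_0^*$ on $X'$ is effective, and its coefficient $N_c$ at $F_{c,r}$ is at most $N$. It is a Cartier divisor, since $F_{c,r}$ is principal at the contracted point. By \eqref{eq:GR}, and the finite colength argument of \ref{ss:filt}, we have $H^1(\cO_{X'}(-Z))=0$. Hence $h^1(\cO_{X'})=h^1(\cO_{X'}/\cO_{X'}(-Z))$.

Next we replace $X'$ by a smooth surface. Take $z_c,\tau_c$ from Proposition \ref{prop:edge}, applied to $Y_{c,i_c}$. They are coordinates near a small circle in $F_{c,r}$ around the contracted point. Replace the part of $X'$ inside this circle by a bidisc with coordinates $(z_c,\tau_c)$. Doing this for every $c$, we get a smooth surface $\bar Y$.

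The local equation $\tau_c/z_c$ of $F_{c,r}$ in $Y$ has been replaced by $\tau_c$. So $F_{c,r}^2=-1$ on $\bar Y$. The chains can therefore be blown down one curve at a time, after which $F_0^2=-1$. Thus $\bar Y$ is a modification of $(\C^2,0)$. The curves $z_c=0$ map to smooth, pairwise transversal germs, exactly as in Proposition \ref{prop:lin}.

Let $S_c=S(\cO_{Y_{c,i_c}})$. By fullness it has $g_c$ gaps and weight $n_c$. Let $A_c$ be spanned by lifts of the elements given by Proposition \ref{prop:edge}(b). Modulo $\tau_c^{N_c}$ it is the image of the complete local ring of $X'$, because the two agree modulo $\tau_c$ and the first is contained in the second. So there is an exact sequence
\[
0\to\cO_{X'}/\cO_{X'}(-Z)\to\cO_{\bar Y}/\cO_{\bar Y}(-Z)\to\bigoplus_c\C[[z_c,\tau_c]]/(A_c+(\tau_c^{N_c}))\to0 .
\]
The middle sheaf has no $H^1$, and its sections include the restrictions of all functions on $(\C^2,0)$. So Proposition \ref{prop:lin} gives
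\[
h^1(\cO_{X'})\le r\sum_c\omega_c+n+\binom g2.
\]
By \eqref{eq:add}, the right hand side equals $\sw(\Gamma)-\sum_c\sw(T_c[i_c])$. Together with \eqref{eq:case2}, this proves the theorem.\qed

\section{The maximal geometric genus}

\subsection{} By \cite{Ne81}, every singularity with link $M=M(\Gamma)$ has a resolution with graph $\Gamma$. So Theorem \ref{th:main} is a statement about the link.

\begin{corollary}\label{cor:max}
Let $M$ be a link as in Theorem \ref{th:main}.

(a) If its splice diagram satisfies the semigroup condition, then $\MAX(M)=\sw(M)$, and the maximum is attained by the singularities of splice type.

(b) If $F$ is the Milnor fibre of a smoothing of a Gorenstein singularity with link $M$, then $\sigma(F)\ge8\lambda(M)$.
\end{corollary}

\begin{proof}
Under the semigroup condition, singularities of splice type with link $M$ exist \cite{NW05}, and they satisfy $p_g=\sw(M)$ \cite{NO09}. This gives (a). Part (b) follows from the formula $\sigma(F)=-8p_g-Z_K^2-|\cV|$ of Durfee and Steenbrink \cite{Du78,St83}.
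\end{proof}

\subsection{Two nodes} Let $\mathbf a=(a_1,\dots,a_p)$, $p\ge2$, be pairwise coprime integers greater than $1$, with product $A$. Let $\delta(\mathbf a)$ be the number of gaps of the semigroup generated by the $A/a_i$. For $b$ coprime to $A$, let $p_g(\mathbf a,b)$ be the geometric genus of the Brieskorn complete intersection with exponents $(a_1,\dots,a_p,b)$.

\begin{corollary}\label{cor:two}
Fix $\mathbf a$ and $\mathbf a'$. Consider the splice diagram with two nodes, leaf weights $\mathbf a$ and $\mathbf a'$, and weights $b$ and $b'$ on the connecting edge. If $b$ and $b'$ are large enough, then
\[
\MAX(M)=p_g(\mathbf a,b)+p_g(\mathbf a',b')+\delta(\mathbf a)\,\delta(\mathbf a').
\]
\end{corollary}

\begin{proof}
Let $b_0\in(0,A)$ be the residue of $b$. Let $T$ be the rooted graph of the fibre of order $b_0$ in the Seifert sphere $\Sigma(\mathbf a,b_0)$. Its node $v$ satisfies $-(E_v^*)^2=Ab_0$ and $-(E_v^*,E_w^*)=A$. Each added vertex raises $-(E_v^*)^2$ by $A^2$, and so raises the weight $b_0$ by $A$. Define $T'$ in the same way. Then $\Gamma(m,m')$ has edge weights $b_0+(m+1)A$ and $b_0'+(m'+1)A'$.

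There are finitely many pairs $(T,T')$, so Theorem \ref{th:main} applies to all large $b,b'$. The semigroup condition also holds for large $b,b'$. By \eqref{eq:add},
\[
\sw(\Gamma(m,m'))=\sw(T[m+1])+\sw(T'[m'+1])+g(T)g(T').
\]
The first two terms are the Brieskorn genera by \cite{NW90}. Finally $2g(T)-1=A(p-1-\sum1/a_i)$ is the largest gap of the above symmetric semigroup, so $g(T)=\delta(\mathbf a)$.
\end{proof}

For singularities of splice type, this value of $p_g$ was found in \cite{NW05}. The corollary shows that no other analytic structure exceeds it.

\begin{example}
Let $T$ be the chain $(-2,-1,-3)$, rooted in the middle, which represents the trefoil. Here $\alpha=6$ and $g=n=\omega=1$. For $m\ge1$ the graph $T[m]$ is the elliptic graph of $\Sigma(2,3,6m+1)$. The graph $\Gamma=\Gamma(m,m)$ has leaf weights $2,3$ at both nodes and edge weights $6m+7$. Edge weights $7$ give the graph of \cite{NO17}. For large $m$, Corollary \ref{cor:two} gives $\MAX=\sw=2m+3$.

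We show that $\Pam\ge2m+4$. Over an algebraically closed field of characteristic two, consider the isolated singularity
\[
z^2=x^5+x^3t^4+t^{6m+11}.
\]
Blow it up with weights $(2,5,1)$ for $(x,z,t)$. The exceptional curve is $z^2=x^5+x^3$. It has arithmetic genus two, cusps at $x=0$ and $x=1$, and a smooth point $P$ at infinity with semigroup $\langle2,5\rangle$. At each cusp the new surface is formally $z^2=\xi^3+t^{6m+1}$, and elsewhere it is smooth.

At each of these two points perform $m$ successive blow-ups with weights $(2,3,1)$. Each one creates a cuspidal cubic and lowers the exponent of $t$ by $6$. In the end the surface is smooth, and resolving the two remaining cusps gives the graph $\Gamma$. The Euler numbers are read off from the divisor of $t$.

At each weighted blow-up, the associated graded ring is the full ring $\bigoplus_jH^0(\cO(jP))$ of the exceptional curve. So all sections lift, and the blow-up contributes $\sum_{j\ge0}h^1(\cO(jP))$ to $p_g$. This is $4$ for the first blow-up and $1$ for each of the others. Hence $p_g=2m+4$.

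The path bound is derived from exact sequences on $\mathbb P^1$, so it holds in every characteristic. Therefore $\Pam\ge2m+4$, while over $\C$ the maximum is $2m+3$ for all large $m$.
\end{example}

\end{document}
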